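\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}
\title[Classifying perfectly reductive groups]{A short proof of the classification of\\ perfectly reductive groups}
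\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier and Williamson characterised the perfections of reductive groups in characteristic $p$, and showed that root data over $\mZ[1/p]$ classify both these perfections and the classifying spaces of compact connected Lie groups localised away from $p$. We give a shorter and more elementary proof. The root datum is recovered from the localised classifying space by means of one Steenrod operation and the $2$-connected cover. This removes the theory of $2$-compact groups from the argument, and includes a direct proof of the required theorem of Adams and Mahmud.
\end{abstract}

\maketitle

\section*{Introduction}

Adjoining all $p$-power roots to the coordinate ring of an algebraic group in characteristic $p$ produces its `perfection'. Bijective homomorphisms become isomorphisms in the process, so that $SL_p$ and $PGL_p$, for instance, can no longer be told apart. In \cite{CW}, Coulembier and Williamson determined exactly what remains of a reductive group. Their main result has three parts. Firstly, the perfections of reductive groups have an intrinsic characterisation. Secondly, they are classified by root data over $\mZ[1/p]$. Thirdly, the same root data classify the spaces $BK$, for $K$ a compact connected Lie group, after localisation away from $p$. These are Theorems 4.1.1, 4.2.1 and 6.1.1 in \cite{CW}, and Theorems~\ref{ThmChar}, \ref{ThmClass} and~\ref{ThmTop} below. We prove all three in their original generality, without assuming any statement from \cite{CW}.

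We first explain where the proof becomes simpler and what it owes to earlier work.

\subsection*{From spaces to root data}
The main task is to extract an isomorphism of root data from a homotopy equivalence of localised classifying spaces. In \cite{CW}, results of Adams and Mahmud \cite{AM} provide an isomorphism $\theta$ of $\mZ[1/p]$-lattices which matches the Weyl groups. For odd $p$ this does not suffice, since it cannot distinguish $Sp(n)$ from $SO(2n+1)$. To show that $\theta$ matches the coroots, \cite{CW} completes at $2$ and appeals to the uniqueness of maximal tori and the theory of root data for $2$-compact groups, see \cite{DW, AG}.

Our observation is that this second step is another instance of the first. The coroots are determined by the Weyl group together with the coroot lattice, which is the cocharacter lattice of a simply connected group $\tK$. The space $B\tK$ is the $2$-connected cover of $BK$. The equivalence therefore lifts, and the argument which makes $\theta$ respect cocharacter lattices also makes it respect coroot lattices. The description of a root datum by a Weyl group and two lattices is not new; it can be found in the introduction of \cite{AGMV}.

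We also prove the first step, in about a page, by splitting Chern polynomials over $BT$. Here the result (Proposition~\ref{PropLin}) is due to Adams and Mahmud, as is the idea of using Steenrod operations at large primes. See \cite{Wi} for a $K$-theoretic approach to such splittings.

\subsection*{From perfect groups to root data}
In \cite{CW} the root datum is constructed inside the perfect group. This calls for perfect root subgroups and a second axiomatisation of root data, which is compared with the first through Coxeter theory. We need none of this: an isomorphism of perfections comes from a bijective homomorphism of ordinary reductive groups, and its effect on roots can be read off directly. The ingredients Lemma~\ref{LemExist} and Section~\ref{SecPerf} are pared-down versions of arguments in \cite[\S 1.1, \S 3]{CW}. Clearing denominators in order to apply the isogeny theorem is also taken from \cite[\S 4]{CW}.

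\subsection*{Quoted results}
Two substantial inputs of \cite{CW} are retained, and we do not claim to simplify their proofs. One is the classical classification of reductive groups and their isogenies, recalled in~\ref{Chev}. The other is Friedlander's passage from inseparable isogenies to homotopy equivalences, recalled in~\ref{Fried}. Everything else we quote is textbook material, including two nineteenth-century theorems of Kronecker and Hilbert on polynomials over $\mQ$.

\subsection*{Structure of the paper}
Section~\ref{SecData} contains two lemmas on root data, and Section~\ref{SecPerf} two lemmas on perfection. The characterisation and classification of perfectly reductive groups follow in Section~\ref{SecRed}. Section~\ref{SecTop} deals with classifying spaces.

\section{Root data with $p$ inverted}\label{SecData}

Throughout the paper, $p$ is a prime and $\Lambda=\mZ[1/p]$, so that $\Lambda^\times=\pm p^{\mZ}$. For a lattice $Y$ we write $Y_\Lambda=\Lambda\otimes Y$ and $Y_{\mQ}=\mQ\otimes Y$.

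\subsection{Definitions}

The following notion, for which see \cite{Gr}, is the one used in \cite{CW}. An automorphism $\sigma$ of finite order is called a reflection if $1-\sigma$ has rank one.

\begin{definition}
A {\bf $\Lambda$-root datum} $(W,V,\{P_\sigma\})$ consists of a free $\Lambda$-module $V$ of finite rank, a finite group $W<\Aut(V)$ generated by reflections, and a rank one submodule $P_\sigma\subset V$ for each reflection $\sigma\in W$. We require
$$(1-\sigma)V\subset P_\sigma\qquad\mbox{and}\qquad wP_\sigma=P_{w\sigma w^{-1}}\quad\mbox{for $w\in W$}.$$
An {\bf isomorphism} is a $\Lambda$-linear bijection $\theta:V\to V'$ with $\theta W\theta^{-1}=W'$ and $\theta P_\sigma=P'_{\theta\sigma\theta^{-1}}$ for all $\sigma$.
\end{definition}

\subsubsection{}
Without a prefix, `root datum' means a reduced root datum $\Psi=(X,R,Y,R^\vee)$ in the classical sense. Its Weyl group $W$ acts on $Y$, and the reflections in $W$ are the maps $s_\alpha:y\mapsto y-\alpha(y)\alpha^\vee$ for $\alpha\in R$. The hyperplane $\ker\alpha$ determines $\alpha$ up to sign. We obtain a $\Lambda$-root datum
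$$\Psi_\Lambda\;:=\;(W,\,Y_\Lambda,\,\{\Lambda\alpha^\vee\}).$$
The coroot lattice is denoted by $Q=\mZ R^\vee\subset Y$. Primed symbols always refer to a second root datum $\Psi'$.

\begin{lemma}\label{LemExist}
Every $\Lambda$-root datum is isomorphic to $\Psi_\Lambda$ for some root datum $\Psi$.
\end{lemma}
\begin{proof}
Let $Y\subset V$ be the $\mZ$-span of the $W$-translates of a basis of $V$. It is a $W$-stable lattice with $Y_\Lambda=V$. Each $P_\sigma\cap Y$ is infinite cyclic, spans $P_\sigma$ over $\Lambda$ and contains $(1-\sigma)Y$. For either generator $\alpha^\vee$ of this group, we thus have $\sigma y=y-\alpha(y)\alpha^\vee$ for a unique $\alpha\in X:=\Hom(Y,\mZ)$. Let $R^\vee$ and $R$ be the finite sets of all $\alpha^\vee$ and $\alpha$ so obtained. Then $R^\vee$ is $W$-stable.

For a $W$-invariant inner product on $Y_{\mQ}$, the map $\sigma$ is the orthogonal reflection along $\alpha^\vee$, so $\alpha=2(\alpha^\vee,-)/(\alpha^\vee,\alpha^\vee)$. Hence $\alpha^\vee\mapsto\alpha$ is a $W$-equivariant bijection with $\alpha(\alpha^\vee)=2$. Moreover, proportional elements of $R^\vee$ belong to the same $\sigma$ and so agree up to sign. Thus $(X,R,Y,R^\vee)$ is a root datum with the required property.
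\end{proof}

\subsection{Isomorphisms}

Condition (b) below is adapted to algebraic groups, and condition (c) to classifying spaces.

\begin{lemma}\label{LemIso}
For root data $\Psi,\Psi'$ and a $\Lambda$-linear bijection $\theta:Y_\Lambda\to Y'_\Lambda$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta$ is an isomorphism $\Psi_\Lambda\to\Psi'_\Lambda$;
\item[(b)] There are a bijection $R\to R'$, $\alpha\mapsto\alpha'$, and numbers $q_\alpha\in p^{\mZ}$ with
\begin{equation}\label{eqq}
\theta(\alpha^\vee)=q_\alpha\,{\alpha'}^\vee\qquad\mbox{and}\qquad \alpha'\circ\theta=q_\alpha\,\alpha;
\end{equation}
\item[(c)] $\theta W\theta^{-1}=W'$ and $\theta Q_\Lambda=Q'_\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\alpha\in R$ and $\alpha'\in R'$, the equality $\theta s_\alpha=s_{\alpha'}\theta$ says that $\alpha(y)\,\theta(\alpha^\vee)=\alpha'(\theta y)\,{\alpha'}^\vee$ for all $y$. It is therefore equivalent to \eqref{eqq} for some $q_\alpha\in\mQ^\times$, and exactly one of $\pm\alpha'$ makes $q_\alpha$ positive. With this choice, $\theta(\Lambda\alpha^\vee)=\Lambda{\alpha'}^\vee$ if and only if $q_\alpha\in p^{\mZ}$. So (a) and (b) are equivalent.

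Clearly (a) implies (c). Conversely, every coroot is simple for some positive system, and hence belongs to a basis of $Q$. It follows that $\Lambda\alpha^\vee=Q_\Lambda\cap\ker(1+s_\alpha)$, so (c) implies (a).
\end{proof}

\section{Perfect group schemes}\label{SecPerf}

From now on, $k$ is an algebraically closed field of characteristic $p$. An {\bf algebraic group} is a reduced affine group scheme of finite type over $k$. Subgroups are closed, and a homomorphism is called bijective if it is so on $k$-points.

\subsection{Models}

\subsubsection{}
A commutative $k$-algebra $A$, or its spectrum, is {\bf perfect} if $a\mapsto a^p$ is bijective on $A$. The direct limit along this map is a perfect algebra $A_{\perf}$, and for reduced $A$ we have $A\subset A_{\perf}=\bigcup_n A^{1/p^n}$. For $Z=\Spec A$ we put $Z_{\perf}=\Spec A_{\perf}$. The morphism $Z_{\perf}\to Z$ is a homeomorphism and is bijective on $k$-points. Perfection commutes with fibre products, so it takes affine group schemes to affine group schemes.

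An affine group scheme $\bG$ is of {\bf perfect finite type} if it is perfect and $k[\bG]$ is generated by the $p$-power roots of finitely many elements. A {\bf model} of $\bG$ is an algebraic group $G$ with $G_{\perf}\cong\bG$. Recall that an affine group scheme is unipotent if each of its non-zero finite-dimensional representations has a non-zero fixed vector.

\begin{lemma}\label{LemModel}
\begin{enumerate}
\item An affine group scheme has a model if and only if it is of perfect finite type.
\item For an algebraic group $G$, the assignment $U\mapsto U_{\perf}$ is a bijection from reduced subgroups of $G$ to perfect subgroups of $G_{\perf}$. Moreover, $U$ is trivial, connected, normal or unipotent if and only if $U_{\perf}$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
In part (1), `only if' is clear. For the converse, take finitely many elements whose $p$-power roots generate $k[\bG]$. They lie in a finitely generated Hopf subalgebra $A$, see \cite[\S 3.3]{Wa}. Then $A$ is reduced and $A_{\perf}=k[\bG]$.

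For part (2), note that a quotient of a perfect algebra is perfect precisely when it is reduced. So the homeomorphism $G_{\perf}\to G$ matches reduced closed subschemes $U\subset G$ with perfect closed subschemes $U_{\perf}\subset G_{\perf}$. On all these schemes and their finite products, functions are determined by their values on $k$-points. Being a subgroup, or a normal subgroup, can therefore be tested on $k$-points, which $U$ and $U_{\perf}$ share.

Only unipotence remains. If $U_{\perf}$ is unipotent then so is its quotient $U$. If $U$ is unipotent, then so are its Frobenius twists $\Spec\, k[U]^{1/p^n}$, and every finite-dimensional representation of $U_{\perf}$ factors through one of them.
\end{proof}

\subsection{Comparing models}

\begin{lemma}\label{LemBij}
Let $G$ and $G'$ be algebraic groups, with $G'$ defined over $\mF_p$. Then $G_{\perf}\cong G'_{\perf}$ if and only if there is a bijective homomorphism $\phi:G\to G'$. Any such $\phi$ is purely inseparable, in the sense that $k[G]^{p^n}\subset\phi^\ast k[G']$ for some $n$.
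\end{lemma}
\begin{proof}
Suppose that $k[G]_{\perf}=k[G']_{\perf}$ as Hopf algebras. As $k[G']$ is finitely generated, $k[G']^{p^n}\subset k[G]$ for some $n$. The Hopf algebra $k[G']^{p^n}$ is isomorphic to $k[G']$, because $G'$ is defined over $\mF_p$. The inclusion thus defines a homomorphism $G\to G'$. It becomes an isomorphism after perfection, so it is bijective.

Conversely, let $\phi$ be bijective. Since $G'$ is reduced, $\phi^\ast$ is injective and $G'=G/\ker\phi$. The kernel is of finite type and has a single point, so it is killed by an iterated Frobenius homomorphism $G\to G^{(n)}$. The latter then factors through $\phi$. This means that $k[G]^{p^n}\subset\phi^\ast k[G']\subset k[G]$, and hence $\phi_{\perf}$ is an isomorphism.
\end{proof}

\section{Perfectly reductive groups}\label{SecRed}

\subsection{Characterisation}

An algebraic group is {\bf reductive} if it is connected and its only reduced normal unipotent subgroup is the trivial one. It makes no difference whether one asks these subgroups to be connected, since a finite normal subgroup of a reductive group lies in a torus.

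\begin{theorem}\label{ThmChar}
\begin{enumerate}
\item The following conditions on an affine group scheme $\bG$ are equivalent:
\begin{enumerate}
\item[(a)] $\bG$ is connected and of perfect finite type, and all its perfect normal unipotent subgroups are trivial;
\item[(b)] $\bG$ has a reductive model;
\item[(c)] $\bG$ is of perfect finite type and all its models are reductive.
\end{enumerate}
Such a group scheme is called {\bf perfectly reductive}.
\item Every connected affine group scheme $\bH$ of perfect finite type admits a faithfully flat homomorphism onto a perfectly reductive group whose kernel is perfect and unipotent.
\end{enumerate}
\end{theorem}
\begin{proof}
Under each condition in part (1), $\bG$ is of perfect finite type and has a model, by Lemma~\ref{LemModel}(1). By Lemma~\ref{LemModel}(2), any given model is reductive if and only if (a) holds. This proves part (1).

For part (2), take a model $H$ of $\bH$ with unipotent radical $U$, so that $H/U$ is reductive. The homomorphism $H_{\perf}\to(H/U)_{\perf}$ is given by an inclusion of Hopf algebras, so it is faithfully flat \cite[\S 14.1]{Wa}. Its kernel is $U_{\perf}$, which is unipotent by Lemma~\ref{LemModel}(2).
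\end{proof}

\subsection{Classification}

\begin{theorem}\label{ThmClass}
Let $G,G'$ be reductive groups over $k$ with root data $\Psi,\Psi'$. Then $G_{\perf}\cong G'_{\perf}$ if and only if $\Psi_\Lambda\cong\Psi'_\Lambda$. The rule $G_{\perf}\mapsto\Psi_\Lambda$ defines a bijection from isomorphism classes of perfectly reductive groups over $k$ to isomorphism classes of $\Lambda$-root data.
\end{theorem}

\subsubsection{The classical theory}\label{Chev}
Every root datum belongs to a split reductive group over $\mZ$, and every reductive group over $k$ arises from such a group by base change \cite{De}. In particular, it is defined over $\mF_p$.

We also use the isogeny theorem, see \cite[1.5]{St} or \cite[\S 9.6]{Sp}. Let $T<G$ and $T'<G'$ be maximal tori, with cocharacter lattices $Y$ and $Y'$. Let $\theta:Y\to Y'$ be injective with finite cokernel, and assume that \eqref{eqq} holds for a bijection $R\to R'$, with all $q_\alpha\in\{1,p,p^2,\dots\}$. Then the corresponding homomorphism $T\to T'$ extends to a surjective homomorphism $G\to G'$ with finite kernel.

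\begin{proof}[Proof of Theorem~\ref{ThmClass}]
The second claim follows from the first, together with Lemma~\ref{LemExist} and~\ref{Chev}. By Lemma~\ref{LemBij}, we must therefore show that $\Psi_\Lambda\cong\Psi'_\Lambda$ if and only if there is a bijective homomorphism $G\to G'$. Note that a homomorphism of tori $T\to T'$ is bijective if and only if $Y_\Lambda\to Y'_\Lambda$ is an isomorphism, as the Smith normal form shows.

Let $\theta:\Psi_\Lambda\to\Psi'_\Lambda$ be an isomorphism, so that \eqref{eqq} holds. After multiplying $\theta$ by a power of $p$, we have $\theta Y\subset Y'$ and all $q_\alpha$ are integers. The isogeny theorem yields a surjection $\phi:G\to G'$ which is injective on $T(k)$. Its kernel on $G(k)$ is finite and normal, hence central, hence contained in $T(k)$. So $\phi$ is bijective.

Conversely, let $\phi:G\to G'$ be bijective. Take for $T'$ the maximal torus $\phi(T)$. Then $\phi$ induces an isomorphism $\theta:Y_\Lambda\to Y'_\Lambda$. The image of a root subgroup $U_\alpha$ is connected, unipotent, one-dimensional and normalised by $T'$, so it is a root subgroup $U_{\alpha'}$. The map $\alpha\mapsto\alpha'$ is injective, and it is bijective because $|R|=\dim G-\dim T=|R'|$. In coordinates, $U_\alpha\to U_{\alpha'}$ is an additive polynomial whose only zero is $0$. It is thus of the form $x\mapsto cx^{q_\alpha}$, with $q_\alpha$ a power of $p$, and conjugating by $T$ gives $\alpha'\circ\theta=q_\alpha\alpha$. As $\phi$ maps the normaliser of $T$ into that of $T'$, the reflection $\theta s_\alpha\theta^{-1}$ lies in $W'$. It fixes $\ker\alpha'$, so it equals $s_{\alpha'}$. This gives $\theta(\alpha^\vee)=q_\alpha{\alpha'}^\vee$, and Lemma~\ref{LemIso} applies.
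\end{proof}

\section{Classifying spaces away from $p$}\label{SecTop}

We write $Z\to Z_{1/p}$ for the localisation away from $p$ of a simply connected CW complex $Z$, see \cite[Chapter~2]{Su}.

\subsection{Main result}

\begin{theorem}\label{ThmTop}
For split reductive groups $G,G'$ over $\mZ$ with root data $\Psi,\Psi'$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(G_k)_{\perf}\cong(G'_k)_{\perf}$;
\item[(b)] $BG(\mC)_{1/p}$ and $BG'(\mC)_{1/p}$ are homotopy equivalent;
\item[(c)] $\Psi_\Lambda\cong\Psi'_\Lambda$.
\end{enumerate}
\end{theorem}

A maximal compact subgroup $K<G(\mC)$ has root datum $\Psi$ and satisfies $BK\simeq BG(\mC)$, and every compact connected Lie group occurs in this way. So the theorem puts perfectly reductive groups in bijection with the homotopy types $BK_{1/p}$.

\subsubsection{Friedlander's theorem}\label{Fried}
For $G,G'$ as above, a purely inseparable isogeny $G_{\overline{\mF}_p}\to G'_{\overline{\mF}_p}$ gives rise to a homotopy equivalence $BG(\mC)_{1/p}\simeq BG'(\mC)_{1/p}$. This is \cite[Theorem~1.6]{Fr}.

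\begin{proof}[Proof of $(a)\Leftrightarrow(c)\Rightarrow(b)$]
Conditions (a) and (c) are equivalent by Theorem~\ref{ThmClass}. If they hold, we may take $k=\overline{\mF}_p$, since (c) does not involve $k$. Lemma~\ref{LemBij} then supplies the isogeny required in~\ref{Fried}.
\end{proof}

It remains to prove that (b) implies (c). From here on, $K$ and $K'$ are arbitrary compact connected Lie groups, with maximal tori $T,T'$ and root data $\Psi,\Psi'$.

\subsection{Standard facts}

\begin{enumerate}
\item[(A)] Localisation is functorial up to homotopy and tensors homotopy groups with $\Lambda$. It does not change cohomology with coefficients in $\Lambda$, $\mQ$ or $\mF_\ell$ for $\ell\neq p$. For these coefficients we identify $H^\ast(Z_{1/p})$ with $H^\ast(Z)$.

\item[(B)] The first Chern class identifies $H^\ast(BT;\mZ)$ with $\Sym(X)$. So $S:=H^\ast(BT;\mQ)$ is the ring of polynomial functions on $Y_{\mQ}$. Restriction identifies $H^\ast(BK;\mQ)$ with $S^W$, see \cite{Bo}.

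\item[(C)] With any coefficients, $H^\ast(BU(n))$ is the ring of symmetric polynomials in classes $x_1,\dots,x_n$ of degree $2$ on the diagonal torus. The Chern classes $c_i$ are the elementary symmetric polynomials. For an odd prime $\ell$, the Steenrod operation $\mathcal{P}^1$ is a natural derivation of mod $\ell$ cohomology, with $\mathcal{P}^1x=x^\ell$ for $x$ of degree $2$.

\item[(D)] The universal cover $\tK$ of $[K,K]$ is compact. It has a maximal torus which maps to $T$, inducing the inclusion $Q\subset Y$ on cocharacters. Since $\tK$ is simply connected and $\pi_i\tK\cong\pi_iK$ for $i\ge2$, the map $B\tK\to BK$ is the $2$-connected cover. By (A), the same holds after localisation.

\item[(E)] (Kronecker) If a monic polynomial in $\mQ[z]$ is a product of linear factors modulo almost all primes, then it is a product of linear factors over $\mQ$. Indeed, $\mQ$ is the only number field in which almost all primes split completely \cite[VII, \S 13]{Ne}.

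\item[(F)] (Hilbert) If $h\in\mQ[u_1,\dots,u_r][z]$ is irreducible and monic in $z$, then $h(y,z)\in\mQ[z]$ is irreducible for some $y\in\mZ^r$, see \cite[Chapter~9]{La}.
\end{enumerate}

\subsection{Chern polynomials}

To a map $g:BT\to BU(n)_{1/p}$ we attach the polynomial
$$c_g(z)\;:=\;z^n-g^\ast(c_1)z^{n-1}+\dots+(-1)^ng^\ast(c_n)\;\in\;\Sym_\Lambda(X_\Lambda)[z].$$

\begin{lemma}\label{LemSplit}
We have $c_g(z)=\prod_{j=1}^n(z-\mu_j)$ for certain $\mu_j\in X_\Lambda$.
\end{lemma}
\begin{proof}
First let $T=S^1$, with $X=\mZ u$, and let $h\in\Lambda[z]$ be obtained from $c_g$ by setting $u=1$. We show that $h$ splits over $\mQ$. Take a prime $\ell>\max(n,p)$, and let $b_1,\dots,b_n\in\overline{\mF}_\ell$ be the roots of $h$ modulo $\ell$. The power sums $t_m=\sum_jx_j^m\in H^{2m}(BU(n);\mF_\ell)$ are polynomials in the $c_i$, so $g^\ast t_m=(\sum_jb_j^m)u^m$. By (C), we have
$$\mathcal{P}^1t_m=m\,t_{m+\ell-1}\qquad\mbox{and}\qquad\mathcal{P}^1u^m=m\,u^{m+\ell-1}.$$
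Since $g^\ast$ commutes with $\mathcal{P}^1$, we find $\sum_jb_j^{m+\ell-1}=\sum_jb_j^m$ for $1\le m\le n$. Equivalently,
$$\sum_j(b_j^\ell-b_j)\,r(b_j)\;=\;0\qquad\mbox{for all $r\in\overline{\mF}_\ell[z]$ of degree less than $n$.}$$
Given a root $b$ of multiplicity $e$, choose $r$ equal to $1$ at $b$ and to $0$ at all roots different from $b$. Then $e(b^\ell-b)=0$. As $e\le n<\ell$, we get $b\in\mF_\ell$. So $h$ splits modulo almost all primes, and by (E) it splits over $\mQ$.

Now let $T$ be arbitrary. Composing $g$ with the map $BS^1\to BT$ defined by $y\in Y$ amounts to evaluating the coefficients of $c_g$ at $y$. By the first paragraph, all these specialisations split over $\mQ$. By (F), the monic irreducible factors of $c_g$ in $S[z]$ must then have the form $z-\mu_j$. They are homogeneous because $c_g$ is, so $\mu_j\in X_{\mQ}$. Finally, for every $y\in Y$, the rational number $\mu_j(y)$ is a root of a monic polynomial over $\Lambda$, and so lies in $\Lambda$. Hence $\mu_j\in X_\Lambda$.
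\end{proof}

\subsection{Linearising a map}

\subsubsection{}
Consider a map $f$ from $BK$ or $BK_{1/p}$ to $BK'_{1/p}$. By (A) and (B), it induces $f^\ast:(S')^{W'}\to S^W$. We say that a linear map $\theta:Y_{\mQ}\to Y'_{\mQ}$ {\bf represents} $f$ if
$$f^\ast F\;=\;F\circ\theta\qquad\mbox{for all $F\in(S')^{W'}$}.$$
This notion is compatible with composition. A map coming from a homomorphism $(K,T)\to(K',T')$ is represented by the induced map on cocharacters.

\begin{prop}[Adams--Mahmud]\label{PropLin}
\begin{enumerate}
\item Every such $f$ is represented by some $\theta$ with $\theta Y_\Lambda\subset Y'_\Lambda$.
\item If $\theta_1$ represents $f$, then $\theta_2$ represents $f$ if and only if $\theta_2\in W'\theta_1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Omega$ be an algebraic closure of the fraction field of $S$. Since $S'$ is integral over $(S')^{W'}$, the homomorphism $f^\ast$ extends to a ring homomorphism $\eta:S'\to\Omega$. Any $\lambda\in X'$ occurs among the weights $\lambda_1,\dots,\lambda_n$ of some representation $K'\to U(n)$. Up to sign, the coefficients of $\prod_j(z-\lambda_j)\in(S')^{W'}[z]$ are the Chern classes of this representation. Applying $\eta$ therefore gives
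$$\prod_j\bigl(z-\eta(\lambda_j)\bigr)\;=\;c_g(z),\qquad\mbox{for the composite}\quad g:BT\to BK\xrightarrow{f}BK'_{1/p}\to BU(n)_{1/p}.$$
By Lemma~\ref{LemSplit}, we have $\eta(\lambda)\in X_\Lambda$. So $\eta$ restricts to an additive map $X'\to X_\Lambda$. Let $\theta:Y_\Lambda\to Y'_\Lambda$ be its transpose. As $X'$ generates $S'$, we have $\eta(F)=F\circ\theta$ for all $F\in S'$. This proves part (1).

In part (2), `if' is clear. Conversely, assume that $\theta_2$ represents $f$. Invariant polynomials separate the orbits of a finite group, so $\theta_2(y)\in W'\theta_1(y)$ for every $y$. Hence $Y_{\mQ}$ is the union of the finitely many subspaces $\ker(\theta_2-w'\theta_1)$ with $w'\in W'$, and one of them must be all of $Y_{\mQ}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{ThmTop}}

\begin{proof}[Proof of $(b)\Rightarrow(c)$]
Let $f:BK_{1/p}\to BK'_{1/p}$ be a homotopy equivalence with homotopy inverse $f'$. We verify condition (c) of Lemma~\ref{LemIso}, using Proposition~\ref{PropLin} throughout.

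Represent $f$ and $f'$ by $\theta:Y_\Lambda\to Y'_\Lambda$ and $\theta':Y'_\Lambda\to Y_\Lambda$. Both composites represent identity maps, so $\theta'\theta\in W$ and $\theta\theta'\in W'$. Hence $\theta$ is a $\Lambda$-linear bijection and $\theta^{-1}$ represents $f'$. For $w\in W$, the map $\theta w$ also represents $f$, because $f^\ast$ takes values in $S^W$. Thus $\theta w\in W'\theta$, which shows that $\theta W\theta^{-1}\subset W'$.

Next, consider the composite
$$e:\;B\tK\to BK\to BK_{1/p}\xrightarrow{f}BK'_{1/p},$$
which is represented by the restriction of $\theta$ to $Q_\Lambda$. Since $B\tK$ is $2$-connected, (D) shows that $e$ lifts up to homotopy to a map $B\tK\to B\tK'_{1/p}$. The lift is represented by some $\widetilde{\theta}:Q_\Lambda\to Q'_\Lambda$. Followed by the inclusion $Q'_\Lambda\subset Y'_\Lambda$, this is a second representative of $e$. So $\theta|_{Q_\Lambda}=w'\widetilde{\theta}$ for some $w'\in W'$. As $W'$ preserves $Q'$, we conclude that $\theta Q_\Lambda\subset Q'_\Lambda$.

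The same arguments for $f'$ and $\theta^{-1}$ give the opposite inclusions. Hence $\theta W\theta^{-1}=W'$ and $\theta Q_\Lambda=Q'_\Lambda$, so $\theta$ is an isomorphism $\Psi_\Lambda\to\Psi'_\Lambda$.
\end{proof}

\begin{example}
The groups $Sp(3)\times SO(9)$ and $SO(7)\times Sp(4)$ have the same Weyl group acting on $Y=\mZ^3\oplus\mZ^4$, and the same fundamental group. They differ in the position of $Q$, which is cut out by a parity condition on the summand $\mZ^4$ in the first case and on $\mZ^3$ in the second. For odd $p$, it is the lifting step above which separates their localised classifying spaces.
\end{example}

\begin{remark}
The proof of $(b)\Rightarrow(c)$ works equally well for $\Lambda=\mZ[1/m]$, with any $m\ge1$. For $m=1$ it shows that $BK$ determines the compact connected Lie group $K$, which is the connected case of a theorem of Notbohm \cite{No}.
\end{remark}

\end{document}
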